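\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{All coupling-independent exceptional spectra of the two-qubit quantum Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine every energy level of the two-qubit quantum Rabi model that is independent of the coupling strength, with no ansatz for the eigenstate and no rotating-wave approximation. Two settings are treated. First, for one mode and an arbitrary XYZ exchange between the qubits, we prove that such a level must have an eigenstate with finitely many photons. Apart from states decoupled from the field, the solutions form twelve families, with at most $1,3,5,7$ or $9$ photons. Every family is realized, those with five, seven and nine photons are new, and nine is the maximum. Without exchange only the known one-photon and three-photon levels survive. Second, for qubits in an arbitrary bosonic reservoir, we prove that a coupled eigenstate with finitely many photons can exist only if both qubits couple, with equal strength, to a single normal mode. This extends the classification to any number of discrete modes.
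\end{abstract}

\maketitle

\section{INTRODUCTION}

A two-level system coupled to one quantized mode is described by the quantum Rabi model \cite{Rabi,JC}. When circuit QED reached couplings comparable with the mode frequency \cite{Niemczyk}, the counter-rotating terms could no longer be dropped, and attention returned to the full Hamiltonian. Braak obtained its regular spectrum from the zeros of transcendental functions \cite{Braak}. Elementary eigenstates are rare, and those found by Judd occur only at isolated couplings \cite{Judd}.

With two qubits, an eigenvalue can stay constant as the coupling varies. We call it a \emph{flat level}. The simplest example is the singlet of identical qubits, which decouples from the field \cite{RL}. Peng \emph{et al.}\ found flat levels in which qubits and field are entangled: a one-photon state and, in the presence of XYZ exchange, a three-photon state \cite{Peng14}. The one-photon state has been extended to several modes of equal frequency \cite{Peng21,Gao} and to biased qubits \cite{Lei}, and it underlies proposals for fast $W$-state generation \cite{Peng21}. Yan, Xu and Yan studied exceptional spectra with and without a reservoir, using approximate effective Hamiltonians \cite{Yan}. The closest result to ours is that of Lin \emph{et al.}\ \cite{Lin}. They found a three-photon flat level without exchange and excluded even photon numbers. For odd photon numbers above three they argued that there are more equations than parameters, which makes a solution unlikely but does not rule it out. The exact constructions above all start by assuming a bound on the photon number.

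Here we remove that assumption and give the complete list of flat levels of the exact Hamiltonian, with arbitrary XYZ exchange. The list contains new states with five, seven and nine photons, and we prove that it stops there. The statement of Ref.~\cite{Lin} follows as a special case. We also settle the exact form of the reservoir problem of Ref.~\cite{Yan}, by finding all reservoirs that admit a coupled eigenstate with finitely many photons.

Section II treats one mode, Sec.~III treats the reservoir, and Sec.~IV concludes. Appendix A contains the case analysis behind the list, and Appendix B derives the nine-photon solutions.

\section{FLAT LEVELS OF TWO-QUBIT QUANTUM RABI MODEL IN FOCK SPACE}

In units of the mode frequency, the Hamiltonian is
\begin{align}
H(g)&=a^\dagger a+H_q+g(c_1\sigma_{1x}+c_2\sigma_{2x})(a+a^\dagger),\label{H}\\
H_q&=\Delta_1\sigma_{1z}+\Delta_2\sigma_{2z}+\sum_{i=x,y,z}J_i\sigma_{1i}\sigma_{2i}.
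\end{align}
All parameters are real and $(c_1,c_2)\ne(0,0)$. A number $E$ is a flat level if it is an eigenvalue of $H(g)$ for uncountably many real $g$, for instance on an interval.

We first show that flatness bounds the photon number. The argument applies to any $H(g)=H_0+gH_I$ with the following properties:
\begin{itemize}
\item[(i)] $H_0$ is self-adjoint and bounded below, has compact resolvent, and conserves the photon number;
\item[(ii)] $H_I$ is symmetric, is $H_0$-bounded with relative bound zero, and changes the photon number by at most one.
\end{itemize}
These hold for any finite number of qubits coupled linearly to finitely many modes of positive frequency.

Under (i) and (ii), $H(g)$ is a self-adjoint holomorphic family of type (A) with compact resolvent. Its eigenvalues, and an orthonormal eigenbasis, are therefore given by countably many functions analytic on the whole real axis (Ref.~\cite{Kato}, Theorem VII.3.9). If $E$ is flat, one eigenvalue branch equals $E$ on an uncountable set, and hence everywhere. Let $\psi(g)$ be its eigenvector. Since $\psi(g)=(E-i)(H(g)-i)^{-1}\psi(g)$, the Taylor series $\psi(g)=\sum_jg^j\psi_j$ converges near $g=0$ in the graph norm of $H_0$. With $K=H_0-E$ we get
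\begin{equation}
K\psi_0=0,\qquad K\psi_{j+1}=-H_I\psi_j.\label{taylor}
\end{equation}
The kernel of $K$ has finite dimension and is spanned by vectors of definite photon number, say at most $L_0$. By induction, $\psi_j$ contains at most $L_0+j$ photons. Using Eq.~(\ref{taylor}) twice gives, for $j\ge1$,
\[
\langle\psi_i,K\psi_j\rangle=-\langle H_I\psi_i,\psi_{j-1}\rangle=\langle\psi_{i+1},K\psi_{j-1}\rangle .
\]
Iterating, we find for all $i,j$ that
\begin{equation}
\langle\psi_i,K\psi_j\rangle=\langle\psi_{i+j},K\psi_0\rangle=0.
\end{equation}
So the quadratic form of $K$ vanishes on the linear span $\mathcal W$ of the $\psi_j$.

We now use a standard dimension bound from the theory of indefinite inner products \cite{Bognar}. Let $\Pi$ be the spectral projection of $K$ on $(-\infty,0]$, which has finite rank. If $w\in\mathcal W$ and $\Pi w=0$, then $\langle w,Kw\rangle=0$ forces $w=0$. Hence $\dim\mathcal W\le\operatorname{rank}\Pi$, and finitely many $\psi_j$ span $\mathcal W$. The vector $\psi(g)$ lies in $\mathcal W$ for small $g$, and by analyticity for all real $g$. This proves the first result.

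\begin{theorem}\label{T1}
Assume (i) and (ii), and let $E$ be a flat level. There is a finite $L$ such that, for every real $g$, $H(g)$ has an eigenvector of energy $E$ with at most $L$ photons.
\end{theorem}

Return to Eq.~(\ref{H}) with $g\neq0$. Let $\Psi$ be an eigenvector whose highest photon number is $N$, with component $\Psi_N$ there. The $(N+1)$-photon part of the Schr\"odinger equation is $(c_1\sigma_{1x}+c_2\sigma_{2x})\Psi_N=0$, so $c_1=\pm c_2$. Conjugation by $\sigma_{2z}$ reverses the signs of $c_2,J_x,J_y$. After rescaling $g$ we may thus take $c_1=c_2=1$. Introduce the Bell states
\[
|p\rangle,|m\rangle=\frac{|{\uparrow\uparrow}\rangle\pm|{\downarrow\downarrow}\rangle}{\sqrt2},\qquad
|t\rangle,|s\rangle=\frac{|{\uparrow\downarrow}\rangle\pm|{\downarrow\uparrow}\rangle}{\sqrt2}.
\]
The operator $\sigma_{1x}+\sigma_{2x}$ sends $|p\rangle$ to $2|t\rangle$ and $|t\rangle$ to $2|p\rangle$, and annihilates $|m\rangle$ and $|s\rangle$. In the ordered basis $(p,m,t,s)$,
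\begin{equation}
H_q=E_s+\begin{pmatrix}\epsilon_p&\alpha\\ \alpha&\epsilon_m\end{pmatrix}\oplus
\begin{pmatrix}\epsilon_t&\beta\\ \beta&0\end{pmatrix},
\end{equation}
where
\begin{gather*}
\alpha=\Delta_1+\Delta_2,\qquad\beta=\Delta_1-\Delta_2,\qquad E_s=-J_x-J_y-J_z,\\
\epsilon_p=2(J_x+J_z),\qquad\epsilon_m=2(J_y+J_z),\qquad\epsilon_t=2(J_x+J_y).
\end{gather*}
The five parameters $\alpha,\beta,\epsilon_p,\epsilon_m,\epsilon_t$ can be chosen independently.

If $\beta=0$, then $|s\rangle$ times any field state evolves freely. The same is true of $|m\rangle$ if $\alpha=0$. We call these states, and their images for $c_1=-c_2$, \emph{decoupled}. They give flat levels trivially. From now on we restrict $H(g)$ to their orthogonal complement, where Theorem~\ref{T1} still applies.

The parity $e^{i\pi a^\dagger a}\sigma_{1z}\sigma_{2z}$ is conserved. Taking $\Psi$ of definite parity, $\Psi_N$ is proportional to $|N,s\rangle$ or to $|N,m\rangle$. Conjugation by $\sigma_{2x}$ exchanges the two cases and acts on the parameters by
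\begin{equation}
(\Delta_2,J_y,J_z)\to(-\Delta_2,-J_y,-J_z).\label{swap}
\end{equation}
It is enough to treat $|N,s\rangle$, for which $\beta\ne0$. By Theorem~\ref{T1}, a flat level has such an eigenvector, with one fixed $N$, for infinitely many $g$. Counting photons down from the top, write
\begin{align}
\Psi={}&\sum_{k\ \mathrm{even}}\big(u_k|N-k,t\rangle+v_k|N-k,s\rangle\big)\nonumber\\
&+\sum_{k\ \mathrm{odd}}\big(u_k|N-k,p\rangle+v_k|N-k,m\rangle\big),\label{Psi}
\end{align}
with $0\le k\le N$, $u_0=0$ and $v_0\ne0$. Put $\lambda=2g$. The equations at $k=0$ are
\begin{equation}
E=N+E_s,\qquad \beta v_0=-\lambda\sqrt N\,u_1,\label{top}
\end{equation}
so $N\ge1$ and $u_1\neq0$. For $k\ge1$, the $s$ and $m$ components give
\begin{equation}
kv_k=\beta u_k\quad(k\ \text{even}),\qquad (k-\epsilon_m)v_k=\alpha u_k\quad(k\ \text{odd}).\label{v}
\end{equation}
Eliminating $v_k$ gives the recurrence of Ref.~\cite{Peng14} in the form
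\begin{equation}
\delta_ku_k=\lambda\big(\sqrt{N-k+1}\,u_{k-1}+\sqrt{N-k}\,u_{k+1}\big),\qquad 1\le k\le N,\label{rec}
\end{equation}
with
\begin{equation}
\delta_k=\begin{cases}k-\epsilon_p-\dfrac{\alpha^2}{k-\epsilon_m},&k\ \text{odd},\\[2mm]
k-\epsilon_t-\dfrac{\beta^2}{k},&k\ \text{even}.\end{cases}\label{delta}
\end{equation}
For $\alpha=0$ the first fraction is read as zero, and $v_k=0$ for odd $k$.

A tridiagonal system of this kind with an \emph{even} number of unknowns has a determinant whose highest power of $\lambda$ has a nonzero coefficient. It is solvable for only finitely many $g$, as noted in Ref.~\cite{Lin}. This excludes even $N$. It also excludes the case in which the elimination fails, namely $\alpha\ne0$ with $\epsilon_m$ an odd integer in $[1,N]$. In that case Eq.~(\ref{v}) gives $u_{\epsilon_m}=0$. Then either $\epsilon_m=1$, contradicting $u_1\ne0$, or $u_1,\dots,u_{\epsilon_m-1}$ solve a closed system of even size.

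Thus a flat level requires $N$ odd, all $\delta_k$ finite, and the determinant of Eq.~(\ref{rec}) identically zero in $\lambda$. These conditions are also sufficient, because Eqs.~(\ref{Psi})--(\ref{rec}) then produce an eigenvector from $u_1=1$ for every $g\neq0$. Appendix A finds all cases in which the determinant vanishes identically, with the following outcome.

\begin{theorem}\label{T2}
Consider Eq.~(\ref{H}) on the complement of the decoupled states. If $|c_1|\ne|c_2|$, there is no flat level. If $c_1=c_2$, then $E$ is flat if and only if, possibly after the substitution (\ref{swap}), we have $\beta\ne0$, $E=N-J_x-J_y-J_z$, and $\delta_1,\dots,\delta_N$ are finite and satisfy a row of Table~\ref{tab}. The case $c_1=-c_2$ follows by reversing $J_x$ and $J_y$. The highest photon number of the eigenvector (\ref{Psi}) is $N\in\{1,3,5,7,9\}$, and every row is realized by real parameters.
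\end{theorem}

\begin{table}[h]
\caption{\label{tab}All flat levels. The digit in each label is $N$. The last column gives one solution $(\epsilon_p,\epsilon_m,\alpha^2;\epsilon_t,\beta^2)$.}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{lll}
Row&Quantities that vanish&Example\\ \hline
1&$\delta_1$&$(0,0,1;0,1)$\\
3a&$\delta_2,\ \delta_1+2\delta_3$&$(0,0,\frac{21}5;0,4)$\\
3b&$\delta_1,\ \delta_3$&$(2,2,1;0,1)$\\
5a&$\delta_3,\ 2\delta_2+3\delta_4,\ 3\delta_1+8\delta_5$&$(-\frac47,0,\frac{75}7;-\frac47,\frac{528}{49})$\\
5b&$\delta_1,\ \delta_4,\ \delta_3+2\delta_5$&$(\frac{22}7,2,\frac{15}7;0,16)$\\
5c&$\delta_2,\ \delta_5,\ 3\delta_1+4\delta_3$&$(0,2,15;0,4)$\\
7a&$\delta_4,\ 3\delta_3+4\delta_5,\ 8\delta_2+15\delta_6,\ 5\delta_1+16\delta_7$&$(\frac4{77},0,\frac{175}{11};-\frac23,\frac{56}3)$\\
7b&$\delta_1,\ \delta_4,\ \delta_7,\ 3\delta_3+4\delta_5$&$(\frac{29}7,\frac{27}7,\frac{440}{49};0,16)$\\
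7c&$\delta_1,\ \delta_5,\ 2\delta_4+3\delta_6,\ 3\delta_3+8\delta_7$&$(\frac{25}7,\frac{17}7,\frac{180}{49};0,26)$\\
9a&$\delta_5,\ 4\delta_4+5\delta_6,\ 5\delta_3+8\delta_7,\ 16\delta_2+35\delta_8,\ 35\delta_1+128\delta_9$&Eq.~(\ref{nine})\\
9b&$\delta_1,\ \delta_6,\ 3\delta_5+4\delta_7,\ 8\delta_4+15\delta_8,\ 5\delta_3+16\delta_9$&Eq.~(\ref{nine})\\
9c&$\delta_4,\ \delta_9,\ 5\delta_3+6\delta_5,\ 24\delta_2+35\delta_6,\ 35\delta_1+64\delta_7$&Eq.~(\ref{nine})
\end{tabular}
\end{ruledtabular}
\end{table}

Rows 1 and 3b were found in Ref.~\cite{Peng14}, and the exchange-free point of row 3a in Ref.~\cite{Lin}. The other nine rows are, to our knowledge, new.

The example in row 5a needs only a dipole coupling between the qubits:
\[
J_x=-\tfrac27,\quad J_y=J_z=0,\quad(\Delta_1+\Delta_2)^2=\tfrac{75}7,\quad(\Delta_1-\Delta_2)^2=\tfrac{528}{49}.
\]
Here $(\delta_1,\dots,\delta_5)=(-\frac{64}7,-\frac{138}{49},0,\frac{92}{49},\frac{24}7)$, and Eq.~(\ref{rec}) is solved for every $\lambda\ne0$ by
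\begin{equation}
(u_1,\dots,u_5)=\Big(1,\ -\frac{32}{7\lambda},\ \frac1{\sqrt3}\Big[\frac{4416}{343\lambda^2}-2\Big],\ \frac{16\sqrt6}{7\lambda},\ \frac{2\sqrt6}3\Big).
\end{equation}
This is an exact five-photon eigenstate with $E=37/7$ at all couplings.

The nine-photon rows have exactly four real solutions $(\epsilon_p,\epsilon_m,\alpha^2;\epsilon_t,\beta^2)$, derived in Appendix B:
\begin{equation}
\begin{aligned}
\text{9a:}\quad&\Big(-\tfrac{173}{77},\ \tfrac{664-\sqrt{473929}}{77},\ \tfrac{558}{77}(5-\epsilon_m);\ -\tfrac2{13},\ \tfrac{336}{13}\Big),\\
\text{9b:}\quad&\Big(\tfrac{353}{77},\ \tfrac{324\pm\sqrt{17889}}{77},\ \tfrac{276}{77}(\epsilon_m-1);\ -50,\ 336\Big),\\
\text{9c:}\quad&\Big(\tfrac{81}{77},\ \tfrac{614-\sqrt{94329}}{77},\ \tfrac{612}{77}(9-\epsilon_m);\ \tfrac{82}{37},\ \tfrac{264}{37}\Big).
\end{aligned}\label{nine}
\end{equation}

Finally, set $J_x=J_y=J_z=0$. Then $\delta_k=k-\alpha^2/k$ is strictly increasing over odd $k$. Rows 3b, 5b, 5c, 7b, 7c, 9b and 9c fail, since each requires either two odd zeros or opposite signs on one side of an odd zero. The remaining rows with $N\ge5$ also fail:
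\begin{align*}
\text{5a:}&\quad\alpha^2=9\ \text{gives}\ 3\delta_1+8\delta_5=8/5,\\
\text{7a:}&\quad\beta^2=16\ \text{gives}\ 8\delta_2+15\delta_6=2,\\
\text{9a:}&\quad\alpha^2=25\ \text{gives}\ 5\delta_3+8\delta_7=16/21.
\end{align*}
Up to the exchange $\alpha\leftrightarrow\beta$, the only coupled flat levels of the ordinary two-qubit Rabi model are therefore $E=1$, for $\alpha^2=1$ and $\beta\ne0$, and $E=3$, for $\alpha^2=21/5$ and $\beta^2=4$. This proves the statement of Ref.~\cite{Lin} for all $N$, and with no assumption on the eigenstate.

\section{QUASI-EXACT SOLUTIONS OF TWO-QUBIT QUANTUM RABI MODEL IN RESERVOIR}

Let the cavity and its environment together have the one-photon Hamiltonian $h$. We assume that $h$ is self-adjoint and nonnegative with trivial kernel. Its spectrum may be discrete, continuous or mixed. With $H_f$ the second quantization of $h$, consider
\begin{equation}
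H(g)=H_f+H_q+g\sum_{i=1,2}\sigma_{ix}\big[a(f_i)+a^\dagger(f_i)\big].\label{HR}
\end{equation}
The coupling functions $f_1,f_2$ lie in the domain of $h^{-1/2}$ and are not both zero. The interaction is then $H_f$-bounded with relative bound zero. Equation~(\ref{HR}) covers the continuum and pseudomode Hamiltonians of Ref.~\cite{Yan} whenever their field energy is positive and these conditions hold.

Fix $g\ne0$, and let $\Psi=\sum_{n\le N}\Psi_n$ be an eigenvector with $\Psi_N\ne0$. Expand $\Psi_N$ in joint eigenstates of $\sigma_{1x},\sigma_{2x}$, with eigenvalues $s_1,s_2$. The $(N+1)$-photon equation becomes
\begin{equation}
a^\dagger(s_1f_1+s_2f_2)\Psi_N^{s_1s_2}=0.
\end{equation}
Since $\|a^\dagger(f)\Phi\|\ge\|f\|\,\|\Phi\|$, this forces $f_1=\pm f_2$. As before we take $f_1=f_2=f$, and restrict to the complement of the decoupled states.

The same equation shows that the Bell components $\Psi_N^p$ and $\Psi_N^t$ vanish. By the symmetry (\ref{swap}) we may assume $\Psi_N^s\ne0$, so that $\beta\ne0$. The $s$ and $t$ components of the $N$-photon equation are
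\begin{equation}
H_f\Psi_N^s=(E-E_s)\Psi_N^s,\qquad \beta\Psi_N^s=-2g\,a^\dagger(f)\Psi_{N-1}^p.\label{two}
\end{equation}
Thus $N\ge1$, and $\Psi_N^s$ is a stationary state of the free field that always has a photon in the mode $f$. We show that $f$ must then be stationary itself.

On the one-photon space define $F(z)=\langle\Psi_N^s,z^{\otimes N}\rangle$. This is a homogeneous polynomial of degree $N$. It is nonzero, because the vectors $z^{\otimes N}$ span a dense subspace of the $N$-photon space. The second equation in (\ref{two}) shows that $F(z)=0$ whenever $\langle f,z\rangle=0$. The first gives
\[
F(e^{i\tau h}z)=e^{i\tau(E-E_s)}F(z),\qquad\tau\in\mathbb R .
\]
Hence $F$ vanishes on the hyperplane orthogonal to $f_\tau=e^{-i\tau h}f$, for every $\tau$.

Suppose that $N+1$ of the vectors $f_\tau$ were pairwise nonproportional. Restrict $F$ to the space spanned by them and by one point where $F\ne0$. We would obtain a nonzero polynomial of degree $N$ with $N+1$ distinct linear factors, which is impossible. So the ray of $f_\tau$ takes finitely many values. It depends continuously on $\tau$, and is therefore constant. By Stone's theorem, $hf=\omega f$ for some $\omega>0$.

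When $hf=\omega f$, the Fock space factorizes into the mode $f$ and the modes orthogonal to it, as in the equal-frequency case of Ref.~\cite{Gao}. Then
\begin{equation}
H(g)=H_1(g)\otimes1+1\otimes H_\perp,
\end{equation}
where $H_1$ is the single-mode Hamiltonian with frequency $\omega$ and coupling $g\|f\|$, and $H_\perp$ is free. Since $H_1$ has discrete spectrum, every eigenvector of $H$ is a sum of products of eigenvectors of $H_1$ and $H_\perp$. A bound on the total photon number passes to each factor.

Suppose, in addition, that $h$ has finitely many modes, or discrete frequencies tending to infinity. Then $H_f$ has compact resolvent and Theorem~\ref{T1} applies, so a flat level leads to the factorization above. As $H_\perp$ has countably many eigenvalues, a flat level of $H$ is a flat level of $H_1$ plus one of them. The converse is immediate. We have proved the following.

\begin{theorem}\label{T3}
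Consider Eq.~(\ref{HR}) on the complement of the decoupled states.

(a) For any reservoir and any $g\ne0$, an eigenvector with finitely many photons can exist only if
\begin{equation}
f_1=\pm f_2\quad\text{and}\quad hf_1=\omega f_1\ \text{for some}\ \omega>0.\label{cond}
\end{equation}
All such eigenvectors are then sums of products of single-mode eigenvectors with finitely many photons and free eigenvectors of the other modes.

(b) If $h$ has finitely many modes, or discrete frequencies tending to infinity, Eq.~(\ref{cond}) is necessary for any flat level. The flat levels are then exactly those of Theorem~\ref{T2}, with $\omega$ as the unit of energy, shifted by the eigenvalues of $H_\perp$.
\end{theorem}

In particular, if $h$ has purely continuous spectrum, the only eigenstates with finitely many photons are decoupled Bell states times the vacuum.

For the pseudomode Hamiltonian of Ref.~\cite{Yan},
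\[
h=\begin{pmatrix}\omega_0&V\\V&\omega_1\end{pmatrix},\qquad f_i=\begin{pmatrix}g_i\\g_i'\end{pmatrix},
\]
where $\omega_0$ is the cavity frequency. Condition (\ref{cond}) becomes
\begin{equation}
(g_1,g_1')=\pm(g_2,g_2'),\qquad(\omega_0-\omega_1)\,g_1g_1'=V\big(g_1^2-g_1'^2\big).\label{pseudo}
\end{equation}
The non-singlet quasi-exact vector of Ref.~\cite{Yan} refers to an approximate, transformed Hamiltonian, and is stated without the second relation. The exact Hamiltonian has no coupled eigenstate with finitely many photons unless that relation holds. For the identical qubits considered there ($\beta=0$, no exchange), the end of Sec.~II also shows that the decoupled states give the only flat levels.

\section{CONCLUSION}

We have classified the coupling-independent spectrum of the two-qubit Rabi model with XYZ exchange. First, a flat level always has an eigenstate with finitely many photons, for any number of qubits and discrete modes. For two qubits and one mode this leads to the twelve families of Table~\ref{tab}. They include new exact states with five, seven and nine photons, and no further family exists. Second, a reservoir admits coupled eigenstates with finitely many photons only when the qubits address a single normal mode, so additional discrete modes contribute only free photons.

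Theorem~\ref{T1} also holds for biased qubits and for more than two qubits, but we have not listed the flat levels in those cases. Displaced states of Juddian type at isolated couplings, and eigenstates with unbounded photon number in a continuous reservoir, are also outside our classification.

\appendix
\section{When the determinant vanishes identically}

Throughout, $N$ is odd, $\beta\ne0$, and the $\delta_k$ are finite. Define $\mu_0=\mu_1=1$ and $\mu_n=\frac{n-1}{n}\mu_{n-2}$, so that $\mu_{n-1}\mu_n=1/n$. The values $\mu_2,\dots,\mu_8$ are
\[
\tfrac12,\ \tfrac23,\ \tfrac38,\ \tfrac8{15},\ \tfrac5{16},\ \tfrac{16}{35},\ \tfrac{35}{128}.
\]
Multiply row $k$ and column $k$ of the matrix of Eq.~(\ref{rec}) by $\sqrt{\mu_{N-k}}$. The entries next to the diagonal become $-\lambda$, and the diagonal becomes
\begin{equation}
w_k=\mu_{N-k}\delta_k .
\end{equation}
Write $D(w_1,\dots,w_N)$ for this determinant, with $D=1$ for the empty sequence. We call $w_k$ an odd or even entry according to the parity of $k$.

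\subsection{Mirror criterion}

The determinant is the upper left element of $M(w_1)\cdots M(w_N)$, where $M(w)=\left(\begin{smallmatrix}w&-\lambda^2\\1&0\end{smallmatrix}\right)$. Multiplying these matrices gives the classical rules for removing a zero from a continued fraction:
\begin{equation}
\begin{aligned}
D(\dots,x,0,y,\dots)&=-\lambda^2D(\dots,x+y,\dots),\\
D(0,y,z,\dots)&=-\lambda^2D(z,\dots).
\end{aligned}\label{rules}
\end{equation}
The second rule holds likewise at the right end.

Call $(x_1,\dots,x_\ell)$ \emph{antisymmetric} if $\ell$ is odd and $x_i=-x_{\ell+1-i}$ for all $i$. Repeated contraction at the centre reduces such a sequence to $(0)$, so $D\equiv0$. Each row of Table~\ref{tab} makes $(w_k)$ antisymmetric, after the second rule has been applied to the end entries that the row sets to zero. This proves sufficiency.

Conversely, \emph{a sequence with at most one zero and with $D\equiv0$ is antisymmetric}. We argue by induction on the length. At $\lambda=0$, $D$ is the product of the entries, so there is a zero, and length one is settled. In a longer sequence the zero cannot be at an end, since the second rule would leave a sequence without zeros. So the first rule applies, and in the shorter sequence only the merged entry can vanish. By induction that sequence is antisymmetric, and its vanishing centre must be the merged entry. The original sequence is then antisymmetric too.

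Now suppose that $D(w_1,\dots,w_N)\equiv0$. By Eq.~(\ref{delta}), the number $\nu$ of vanishing odd entries is at most two. If all odd entries vanish, we are in row 1 or 3b. Otherwise remove the vanishing odd entries by Eq.~(\ref{rules}). The resulting \emph{reduced sequence} alternates between the nonzero odd entries and the sums of the even entries lying between them.

Over even $k$, $\delta_k$ is strictly increasing. If one of these sums vanishes, it contains a nonnegative term, and all later sums are positive. The reduced sequence thus has at most one zero, and must be antisymmetric. Its nonzero odd entries therefore form $q\ge1$ nested pairs with sum zero, and
\begin{equation}
N=4q+2\nu-1 .
\end{equation}

\subsection{Balance equations}

Fix a centre $k_0$, and put $n_0=N-k_0$ and $U=2n_0+1$. Call the distance $j$ \emph{balanced} if $w_{k_0+j}+w_{k_0-j}=0$, that is,
\begin{equation}
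\delta_{k_0+j}=-r_j\delta_{k_0-j},\qquad r_j=\frac{\mu_{n_0+j}}{\mu_{n_0-j}}\in(0,1).\label{bal}
\end{equation}
Note that $r_{j+2}<r_j$. If $\delta_{k_0}=0$, then for even $j$
\begin{equation}
\delta_{k_0+j}=j\,\frac{R+j}{C+j}.\label{RC}
\end{equation}
For even $k_0$, we have $C=k_0$ and $R=k_0+\rho$, with $\rho=\beta^2/k_0>0$. For odd $k_0$, we have $C=k_0-\epsilon_m$ and $R=C+\alpha^2/C$. In the latter case a balanced even distance requires $\alpha\ne0$, since otherwise $\delta_{k_0+j}=j$ and Eq.~(\ref{bal}) fails. Equations (\ref{bal}) and (\ref{RC}) give
\begin{equation}
RC-j^2=(R-C)\varphi_j,\qquad\varphi_j=j\,\frac{1+r_j}{1-r_j}.\label{phi}
\end{equation}

For even $j$, $r_j=Q_j(-U)/Q_j(U)$, where $Q_j=(U+2j-1)(U+2j-5)\cdots(U-2j+3)$. Explicitly,
\begin{align*}
Q_2&=U^2+2U-3,\\
Q_4&=U^4+4U^3-34U^2-76U+105,\\
Q_6&=U^6+6U^5-125U^4-540U^3+3319U^2+7734U-10395.
\end{align*}
So $\varphi_j/j$ is the even part of $Q_j$ divided by its odd part. This gives $\varphi_2=U-3/U$ and
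\[
\varphi_2-\varphi_4=\frac{12(U^2-4)}{U(U^2-19)},\qquad
\varphi_2-\varphi_6=\frac{32(U^2-4)(U^2-51)}{U(U^4-90U^2+1289)} .
\]
If distances $2$ and $4$ are balanced, subtracting the two equations (\ref{phi}) gives $R-C=U(U^2-19)/(U^2-4)$. Substitution into the equation for $j=2$ yields
\begin{equation}
(U^2-4)(C^2-4)+(U^2-19)(UC-U^2+3)=0.\label{key}
\end{equation}
If distance $6$ were also balanced, a second expression for $R-C$ would give
\[
(U^2-19)(U^2-51)=U^4-90U^2+1289,
\]
that is, $U^2=16$. But $U$ is odd. Hence \emph{distances $2$, $4$, $6$ are never all balanced around a zero}.

\subsection{No vanishing odd entry}

Here $N=4q-1$ and the whole sequence is antisymmetric about $k_0=2q$. Thus $C=2q$ and $U=2C-1$. For $q\ge3$, Eq.~(\ref{key}) applies and factorizes as
\[
-(2C+1)(2C+3)(C-2)(C-4)=0,
\]
which is false for $C\ge6$. The values $q=1,2$ give rows 3a and 7a.

\subsection{One vanishing odd entry}

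Here $N=4q+1$. Let $\kappa$ be the position of the zero.

If $\kappa=2q+1$, all distances up to $2q$ are balanced around $k_0=\kappa$. Hence $q\le2$, which gives rows 5a and 9a.

Otherwise the centre of the reduced sequence is a single even entry $w_{k_0}=0$. Its position is $k_0=2q+2$ if $\kappa<2q+1$, and $k_0=2q$ if $\kappa>2q+1$.

\emph{The zero is at an end.} All distances up to $2q-1$ are balanced. For $q\ge3$, reducing Eq.~(\ref{key}) modulo $U+2$ shows that $U+2$ divides $15(2C+1)$. For $\kappa=1$ we have $U+2=4q+1$ and $2C+1=4q+5$. For $\kappa=N$ these two values are interchanged. They are coprime, so $U+2$ divides $15$. This is impossible, since $U+2\ge13$ and $U+2\equiv1\pmod4$. The values $q=1,2$ give rows 5b, 5c, 9b and 9c.

\emph{The zero is not at an end.} We show that this cannot happen. Now $q\ge2$ and $\kappa=k_0\pm(j+1)$ with $j\ge2$ even. For even $i$ write $w_{k_0+i}=i\,\theta(i)$, where
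\[
\theta(i)=\mu_{n_0-i}\Big(1+\frac{\rho}{k_0+i}\Big)>0 .
\]
Antisymmetry gives $\theta(i)=\theta(-i)$ for even $0<i<j$. For the merged entry it gives
\begin{equation}
j\,\theta(\mp j)=j\,\theta(\pm j)+(j+2)\,\theta\big(\pm(j+2)\big).\label{merge}
\end{equation}
With $k=k_0+i\ge2$ and $n=N-k\ge3$,
\[
\frac{\theta(i+2)}{\theta(i)}=\frac n{n-1}\Big[1-\frac{2\rho}{(k+2)(k+\rho)}\Big].
\]
Both factors increase with $k$. The first lies in $(1,\frac32]$ and the second in $(\frac12,1)$. So $\theta$ is log-convex, and neighbouring values differ by a factor less than $2$.

If $j\ge4$, put $\theta_*=\theta(j-2)=\theta(2-j)$. Log-convexity gives $\theta(i)\ge\theta_*$ for $|i|\ge j$. The right side of Eq.~(\ref{merge}) is then at least $(2j+2)\theta_*$, while the left side is less than $2j\theta_*$. This is a contradiction.

If $j=2$ and $\kappa<k_0$, Eq.~(\ref{merge}) reads $\theta(2)=\theta(-2)+2\theta(-4)$. But $1+\rho/k$ decreases with $k$, so
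\[
\frac{\theta(-2)}{\theta(2)}>\frac{\mu_5}{\mu_1}=\frac8{15},\qquad
\frac{\theta(-4)}{\theta(2)}>\frac{\mu_7}{\mu_1}=\frac{16}{35},
\]
and $\frac8{15}+\frac{32}{35}>1$.

If $j=2$ and $\kappa>k_0$, it reads $\theta(-2)=\theta(2)+2\theta(4)$. For $i=2,4$ we have
\[
\frac{\theta(i)}{\theta(-2)}>\frac{k_0-2}{k_0+i}\,\frac{\mu_{n_0-i}}{\mu_{n_0+2}},
\]
and the last factor exceeds $1$. For $k_0\ge6$, the ratio of the right side to the left exceeds $\frac12+\frac45$. For $k_0=4$ we have $n_0=5$, and already $2\theta(4)/\theta(-2)>\frac{35}{32}$. Both are contradictions.

\subsection{Two vanishing odd entries}

Here $N=4q+3$. If the zeros are at $\kappa_1<\kappa_2$, then for odd $k$
\[
\delta_k=\frac{(k-\kappa_1)(k-\kappa_2)}{k-\epsilon_m},\qquad
\alpha^2=(\epsilon_m-\kappa_1)(\kappa_2-\epsilon_m)>0 .
\]
On the four intervals separated by $\kappa_1<\epsilon_m<\kappa_2$, the signs are $-,+,-,+$. Let $l_1,\dots,l_4$ count the nonzero odd entries in them. Nested pairs have opposite signs, which leaves three possibilities.

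\emph{Case $l_1=l_4$, $l_2=l_3$.} The zeros lie at $k_0\pm j_0$, where $k_0=(N+1)/2$. For odd $j$,
\[
\delta_{k_0+j}=\frac{j^2-j_0^2}{C+j},\qquad C=k_0-\epsilon_m,\qquad|C|<j_0 .
\]
Each of the $q$ pairs lies at an odd distance $j\ne j_0$, and Eq.~(\ref{bal}) requires $C=j(1-r_j)/(1+r_j)$. This expression increases strictly with $j$, so $q=1$ and $N=7$. If $j_0=1$, then $j=3$ and $C=11/7$, contradicting $|C|<j_0$. If $j_0=3$, we obtain row 7b.

\emph{Case $l_3=0<l_2$, $l_1=l_2+l_4$.} The innermost pair is at $\kappa_1\pm2$, to the left of $\epsilon_m$. There $\delta_k$ is a strictly convex function of $k$, so $\delta_{\kappa_1+2}>-\delta_{\kappa_1-2}>0$. This contradicts Eq.~(\ref{bal}), because $r_2<1$.

\emph{Case $l_2=0<l_3$, $l_1+l_3=l_4$.} Now $\kappa_2=2q+3$ and $\kappa_1<\epsilon_m<\kappa_1+2$. The factor $(k-\kappa_1)/(k-\epsilon_m)$ lies in $(0,1)$ for $k<\kappa_1$, and exceeds $1$ for $k>\epsilon_m$. If $\kappa_1>1$, the outermost pair $w_1+w_N=0$ gives
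\[
2q<\delta_N=\mu_{N-1}|\delta_1|<\tfrac12(2q+2),
\]
which is impossible for $q\ge1$. So $\kappa_1=1$. The innermost pair is at distance $2$ from $k_0=\kappa_2$, with $R=2q+2$, $U=4q+1$ and $R-C=\epsilon_m-1\in(0,2)$. Equation (\ref{phi}) and $\varphi_2<U$ give
\[
4q^2+8q=R^2-4=(R-C)(R+\varphi_2)<2(6q+3).
\]
Hence $q=1$. The reduced sequence is $(w_3,w_4+w_6,w_7)$, and we obtain row 7c.

This exhausts the cases. The examples in Table~\ref{tab} are verified by substitution into Eq.~(\ref{delta}). Together with Appendix B, this completes the proof of Theorem~\ref{T2}.

\section{The nine-photon solutions}

In each of rows 9a, 9b and 9c, the two conditions on even $k$ are linear in $\epsilon_t$ and $\beta^2$. Their unique solutions are those in Eq.~(\ref{nine}).

For odd $k$, let $\kappa=5,1,9$ be the zero in the three rows respectively. The value $\alpha=0$ would give $\delta_k=k-\kappa$, which satisfies none of the rows. So we may write
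\[
\delta_k=\frac{(k-\kappa)(k-\eta)}{k-\epsilon_m},\qquad S=\epsilon_m-\eta,\qquad
\epsilon_p=\kappa-S,\qquad\alpha^2=S(\kappa-\epsilon_m).
\]
The two remaining conditions become
\begin{align*}
\text{9a:}\quad&63-41\epsilon_m+11\eta+3\epsilon_m\eta=0,&&837-1117\epsilon_m+187\eta+93\epsilon_m\eta=0,\\
\text{9b:}\quad&105-19\epsilon_m-17\eta+3\epsilon_m\eta=0,&&1863-591\epsilon_m-237\eta+69\epsilon_m\eta=0,\\
\text{9c:}\quad&135-35\epsilon_m-37\eta+9\epsilon_m\eta=0,&&119-49\epsilon_m-87\eta+17\epsilon_m\eta=0.
\end{align*}
Eliminating the product $\epsilon_m\eta$ fixes $S$ and leaves a quadratic:
\begin{align*}
\text{9a:}\quad&S=558/77,&&77\epsilon_m^2-1328\epsilon_m-429=0,\\
\text{9b:}\quad&S=-276/77,&&77\epsilon_m^2-648\epsilon_m+1131=0,\\
\text{9c:}\quad&S=612/77,&&77\epsilon_m^2-1228\epsilon_m+3671=0.
\end{align*}
All roots are irrational, so the $\delta_k$ are finite. The requirement $\alpha^2>0$ selects the smaller root in rows 9a and 9c, and both roots in row 9b. This gives Eq.~(\ref{nine}).

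\begin{thebibliography}{99}
\bibitem{Rabi} I. I. Rabi, Phys. Rev. \textbf{49}, 324 (1936).
\bibitem{JC} E. T. Jaynes and F. W. Cummings, Proc. IEEE \textbf{51}, 89 (1963).
\bibitem{Niemczyk} T. Niemczyk \emph{et al.}, Nat. Phys. \textbf{6}, 772 (2010).
\bibitem{Braak} D. Braak, Phys. Rev. Lett. \textbf{107}, 100401 (2011).
\bibitem{Judd} B. R. Judd, J. Phys. C \textbf{12}, 1685 (1979).
\bibitem{RL} B. M. Rodr\'iguez-Lara, S. A. Chilingaryan, and H. M. Moya-Cessa, J. Phys. A \textbf{47}, 135306 (2014).
\bibitem{Peng14} J. Peng, Z. Ren, D. Braak, G. Guo, G. Ju, X. Zhang, and X. Guo, J. Phys. A \textbf{47}, 265303 (2014), arXiv:1312.7610.
\bibitem{Peng21} J. Peng \emph{et al.}, Phys. Rev. Lett. \textbf{127}, 043604 (2021), arXiv:2102.11129.
\bibitem{Gao} X. Gao, L. Duan, P. Tang, J. Tian, Z. Ren, E. Solano, and J. Peng, arXiv:2207.00775.
\bibitem{Lei} Z.-F. Lei, J. Tian, and J. Peng, EPL \textbf{147}, 58001 (2024), arXiv:2311.00174.
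\bibitem{Yan} Z. Yan, B. Xu, and Z. Yan, \emph{Exceptional spectra of the two-qubit quantum Rabi model}, arXiv:1609.01847.
\bibitem{Lin} Q. Lin, J. Tian, P. Tang, and J. Peng, \emph{N-photon solutions to the two-qubit quantum Rabi model}, arXiv:2406.02418.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976).
\bibitem{Bognar} J. Bogn\'ar, \emph{Indefinite Inner Product Spaces} (Springer, Berlin, 1974).
\end{thebibliography}

\end{document}
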